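\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hx}{\widehat{\x}}
\newcommand{\hy}{\widehat{\y}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\rc}{r_{\mathrm{cr}}}

\begin{document}
\title{A short proof of anomalous localized resonance\\
in a three-dimensional folded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lossy shell of negative permittivity around a dielectric core can hide a
nearby source in the limit of vanishing loss. This is called cloaking by
anomalous localized resonance (CALR). Ammari, Ciraolo, Kang, Lee and Milton
showed that it occurs in three dimensions for an anisotropic shell obtained
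from a folded geometry, and found the critical radii. We give a shorter
proof of their theorem, in which the transmission problem is never solved.
In each spherical mode, the two interface conditions and the energy balance
determine the size of the field through the triangle inequality.
\end{abstract}

\section{Introduction}

Consider a core $B_{r_i}$ surrounded by a plasmonic shell
$B_{r_e}\setminus\overline{B_{r_i}}$, where $B_r$ is the open ball of radius
$r$ about the origin of $\R^3$. The permittivity $\bm\eps_\delta$ depends on
a loss parameter $0<\delta\le1$ and is real except in the shell. Let $f$ be a
source of total charge zero with compact support outside
$\overline{B_{r_e}}$. The quasistatic potential solves
\begin{equation}\label{pde}
\nabla\cdot(\bm\eps_\delta\nabla V_\delta)=f\quad\text{in }\R^3,
\qquad V_\delta(\x)\to0\quad\text{as }|\x|\to\infty,
\end{equation}
and the dissipated power is
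\[
E_\delta=\Im\int_{r_i<|\x|<r_e}
\bm\eps_\delta\nabla V_\delta\cdot\nabla\overline{V_\delta}\,d\x .
\]
One says that \emph{CALR occurs} if there is a radius $R$ such that, as
$\delta\to0$,
\begin{equation}\label{calr}
E_\delta\to\infty\qquad\text{and}\qquad
V_\delta(\x)/\sqrt{E_\delta}\to0\quad\text{for }|\x|>R .
\end{equation}
A source rescaled to deliver unit power then cannot be seen from far away.

The resonance was discovered by Nicorovici, McPhedran and Milton \cite{NMM},
and its cloaking effect by Milton and Nicorovici \cite{MN}. For concentric
disks and general sources, the critical radii and gap conditions were
obtained in \cite{A1,A2} by means of layer potentials. Kohn, Lu, Schweizer
and Weinstein \cite{KLSW} treated non-radial cores in the plane by
variational principles, and detuned planar shells are studied in \cite{Al}.
In three dimensions, Ammari, Ciraolo, Kang, Lee and Milton \cite{A3} produced
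CALR using the folded geometries of \cite{LP,MNMCJ}. Nguyen \cite{Ng} later
developed a theory for general doubly complementary media, based on three
spheres inequalities and the removal of localized singularities. The medium
in case (i) below is of that kind.

The purpose of this paper is to simplify the proof of the theorem of
\cite{A3}. Fix $r_0>r_e$ and constants $\eps_s<0<\eps_c$, put
\[
a=\frac{r_e-r_i}{r_0-r_e},\qquad b=(1+a)r_e,\qquad
\rho=\frac{r_e}{r_0},\qquad \hx=\frac{\x}{|\x|},
\]
and let
\begin{equation}\label{tensor}
\bm\eps_\delta(\x)=
\begin{cases}
\I, & |\x|>r_e,\\[2pt]
\dfrac{\eps_s+i\delta}{a}
\Big(\I+\dfrac{b(b-2|\x|)}{|\x|^2}\,\hx\otimes\hx\Big), & r_i<|\x|<r_e,\\[8pt]
\eps_c\,\dfrac{r_0}{r_i}\,\I, & |\x|<r_i .
\end{cases}
\end{equation}
Let $F=-(4\pi|\x|)^{-1}*f$ be the Newtonian potential of $f$. Problem
\eqref{pde} is well posed, by the Lax--Milgram lemma applied to
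$V_\delta-F$. In a neighborhood of $\overline{B_{r_e}}$ we have
\begin{equation}\label{F}
F(\x)=\sum_{n=0}^\infty|\x|^nF_n(\hx),\qquad
F_n=\sum_{k=-n}^nf_n^kY_n^k,\qquad
\|F_n\|^2=\sum_{k=-n}^n|f_n^k|^2,
\end{equation}
where the $Y_n^k$ are real orthonormal spherical harmonics and $\|\cdot\|$ is
the norm of $L^2(S^2)$. We say that $F$ \emph{extends harmonically} to a
larger domain if its restriction to $B_{r_e}$ does.

The theorem of \cite{A3} is as follows.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] Let $\eps_c=-\eps_s=1$. Then $r_*=\sqrt{r_er_0}$ is the critical
radius, in the following sense. If $f$ is supported outside
$\overline{B_{r_*}}$, then $E_\delta$ is bounded. If $f$ is supported in
$B_{r_*}$ and $F$ does not extend harmonically to $B_{r_*}$, then weak CALR
occurs, that is,
\begin{equation}\label{weak}
\limsup_{\delta\to0}E_\delta=\infty\qquad\text{and}\qquad
|V_\delta(\x)|<C\quad\text{for }|\x|>r_0^2/r_e,
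\end{equation}
with $C$ independent of $\delta$ and $\x$. If moreover some sequence
$n_1<n_2<\cdots$ satisfies
\begin{equation}\tag*{\textup{[GC1]}}
\rho^{\,n_{j+1}-n_j}\,n_j\,r_*^{2n_j}\|F_{n_j}\|^2\to\infty ,
\end{equation}
then CALR occurs, with $R=r_0^2/r_e$.

\item[(ii)] Let $\eps_c\ne-\eps_s=1$. Then the assertions of {\rm(i)} hold
with $r_{**}=r_0$ in place of $r_*$, and with the gap condition
\begin{equation}\tag*{\textup{[GC2]}}
\rho^{\,2(n_{j+1}-n_j)}\,n_j\,r_0^{2n_j}\|F_{n_j}\|^2\to\infty .
\end{equation}

\item[(iii)] Let $-\eps_s\ne1$. Then CALR occurs for no source.
\end{itemize}
\end{thm}

This statement corrects two slips in the arXiv text of \cite{A3}, in both
cases by adopting what the proof there uses. First, the factor $r_0/r_i$ in
\eqref{tensor} is printed there as $\sqrt{r_0/r_i}$, although the
push-forward defining the medium gives $r_0/r_i$. The printed tensor is
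covered on replacing $\eps_c$ by $\eps_c\sqrt{r_i/r_0}$ in
Theorem~\ref{main}. Second, the non-extension hypothesis is printed with
$\R^3$ in place of $B_{r_*}$. The appendix shows that the two forms are
equivalent unless the support of $f$ separates the shell from infinity, and
that in the latter case the printed form can fail to give resonance.

The proof in \cite{A3} solves a $4\times4$ system for each mode. It then
estimates the resulting fractions case by case, which requires a uniform
lower bound for a complex determinant. We dispense with these steps by using
the energy balance as a third relation between the two amplitudes in the
shell. Cases (i) and (ii) are then handled together. The same balance gives
(iii), including the exceptional values of $\eps_s$ at which $E_\delta$ is
unbounded and the argument of \cite{A3} does not apply (see the appendix).

The simplification lies only in how known ingredients are combined. The
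folding, the separation of variables and the formula \eqref{J} are taken from
\cite{A3}. An equivalent form of the estimate \eqref{conv}, and its use with
the gap conditions, appear in \cite{A3}, following \cite{A1,A2}. The energy
balance is classical; see \cite[(1.6)]{A2}. The idea of replacing explicit
solutions by energy estimates is central to \cite{KLSW,Ng}.

\section{Proof of Theorem \ref{main}}

After a dilation we may assume that $r_e=1$, so that $\rho=1/r_0$. We write
$A\lesssim B$ if $A\le CB$ with $C$ independent of $n$ and $\delta$, and
$A\approx B$ if $A\lesssim B\lesssim A$. Since $F$ is harmonic near
$\overline{B_1}$, the numbers $\max_{S^2}|F_n|$ decay geometrically.

\medskip\noindent\emph{Separation of variables.}
Put $\kappa=-\eps_s-i\delta$, so that $\Re\kappa>0$. In the shell we replace
$r=|\x|$ by the folded radius $s=(b-r)/a$, which equals $1$ at $r=1$ and
$r_0$ at $r=r_i$. There $\bm\eps_\delta$ has the radial eigenvalue
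$-\kappa as^2/r^2$ and the tangential eigenvalue $-\kappa/a$. Hence
\[
\int_{r_i<|\x|<1}\bm\eps_\delta\nabla V\cdot\nabla\overline V\,d\x
=-\kappa\int_1^{r_0}\!\!\int_{S^2}
\big(s^2|\partial_sV|^2+|\nabla_{S^2}V|^2\big)\,dS\,ds,
\]
which is $-\kappa$ times the Dirichlet integral in the polar coordinates
$(s,\hx)$. So $V_\delta$ is harmonic in these coordinates. Its flux per unit
solid angle is
$r^2\hx\cdot\bm\eps_\delta\nabla V_\delta=\kappa s^2\partial_sV_\delta$.

Consider the response to one term $r^nY_n^k$ of \eqref{F}. Its radial factor
in the shell has the form
\[
u(s)=u_n(s)=p\,(s/r_0)^n+q\,s^{-n-1}.
\]
By continuity, the radial factor is $r^n+(u(1)-1)r^{-n-1}$ outside the shell
and $u(r_0)(r/r_i)^n$ in the core. Continuity of the flux then reads
\begin{equation}\label{bc}
\kappa u'(1)=2n+1-(n+1)u(1),\qquad \kappa r_0u'(r_0)=n\eps_c\,u(r_0).
\end{equation}
For $n=0$ this gives $u=1$, so let $n\ge1$ and put $M=|p|+|q|$. By Green's
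formula, the Dirichlet integral of $u(s)Y_n^k$ over $1<s<r_0$ is
\begin{equation}\label{J}
J_n=\big[s^2u'\overline u\big]_1^{r_0}
=(1-\rho^{2n+1})\big(nr_0|p|^2+(n+1)|q|^2\big)\approx nM^2 .
\end{equation}
By \eqref{bc}, the number $\kappa[s^2u'\overline u]_1^{r_0}$ differs from
$-(2n+1)\overline{u(1)}$ by a real number. Taking imaginary parts gives the
energy balance
\begin{equation}\label{balance}
\delta J_n=-(2n+1)\,\Im u_n(1).
\end{equation}
Without the term $2n+1$ in \eqref{bc}, the same computation gives $J_n=0$, so
\eqref{bc} has exactly one solution $(p,q)$. Linearity and orthogonality now
yield
\begin{gather}
E_\delta=\delta\sum_{n\ge1}J_n\|F_n\|^2,\label{E}\\
V_\delta(\x)-F(\x)=\sum_{n\ge1}\big(u_n(1)-1\big)|\x|^{-n-1}F_n(\hx),
\qquad|\x|>1.\label{V}
\end{gather}

\medskip\noindent\emph{Three inequalities.}
In terms of $p$ and $q$, the conditions \eqref{bc} are
\begin{align*}
(n+1+n\kappa)\,\rho^np+(n+1)(1-\kappa)\,q&=2n+1,\\
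\big((n+1)\kappa+n\eps_c\big)\rho^{n+1}q&=n(\kappa-\eps_c)\,p .
\end{align*}
Since $\Re\kappa>0$, the first factor in each line has modulus $\approx n$.
These two equations, and \eqref{J} combined with \eqref{balance}, therefore
give:
\begin{itemize}
\item[(A)] each of the numbers $1$, $\rho^n|p|$, $|1-\kappa||q|$ is
$\lesssim$ the sum of the other two;
\item[(B)] $|\kappa-\eps_c||p|\approx\rho^n|q|$;
\item[(C)] $\delta M^2\lesssim|u_n(1)|\le\rho^n|p|+|q|\le M$.
\end{itemize}

\medskip\noindent\emph{Proof of} (i) \emph{and} (ii).
Here $|1-\kappa|=\delta$. By (C) we have $\delta M\lesssim1$, and so (A) gives
\[
\rho^n|p|+\delta M\approx1 .
\]
If $\eps_c=1$, then $\rho^n|q|\lesssim\delta M$ by (B), so we may add
$\rho^n|q|$ to the left-hand side. If $\eps_c\ne1$, then
$|p|\approx\rho^n|q|$ by (B), so $M\approx|q|$ and
$\rho^n|p|\approx\rho^{2n}M$. In both cases we obtain
\begin{equation}\label{M}
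M\approx\frac1{\lambda^n+\delta},\qquad\text{where }
\lambda=\begin{cases}\rho&\text{in case (i)},\\
\rho^2&\text{in case (ii)}.\end{cases}
\end{equation}
Let $\rc=\lambda^{-1/2}$, which is $r_*$ in case (i) and $r_{**}$ in case
(ii). Put $m_n=n\rc^{2n}\|F_n\|^2$ and write $\delta=\lambda^\alpha$. Then
\eqref{J}, \eqref{E} and \eqref{M} give
\begin{equation}\label{conv}
E_\delta\approx\sum_{n\ge1}m_n\frac{\delta\lambda^n}{(\lambda^n+\delta)^2}
\approx\sum_{n\ge1}m_n\lambda^{|n-\alpha|}.
\end{equation}

If $f$ is supported outside $\overline{B_{\rc}}$, then $F$ is harmonic in a
larger ball, so $(m_n)$ is bounded. Since
$\sum_n\lambda^{|n-\alpha|}\le2/(1-\lambda)$, so is $E_\delta$.

If $F$ does not extend harmonically to $B_{\rc}$, then $(m_n)$ is unbounded,
for otherwise the series \eqref{F} would provide an extension. Since
$E_{\lambda^n}\gtrsim m_n$, we get $\limsup_{\delta\to0}E_\delta=\infty$.

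For $n_j\le\alpha<n_{j+1}$ we have
$E_\delta\gtrsim\lambda^{n_{j+1}-n_j}m_{n_j}$. This is the quantity in [GC1]
or [GC2], so the gap condition implies $E_\delta\to\infty$.

Finally, $|u_n(1)|\le M\lesssim\lambda^{-n}$. By \eqref{V},
\[
|V_\delta(\x)-F(\x)|\lesssim\sum_{n\ge1}\max_{S^2}|F_n|<\infty
\qquad\text{for }|\x|\ge1/\lambda .
\]
If $f$ is supported in $B_{\rc}$, then $F$ is bounded in this region too. As
$1/\lambda\le r_0^2$, this proves the bound in \eqref{weak}, and with it
\eqref{calr} whenever $E_\delta\to\infty$.

\medskip\noindent\emph{Proof of} (iii).
Now $|1-\kappa|\approx1$. Put $S=\rho^n|p|+|q|$. By (A),
\[
S\lesssim1+\min(\rho^n|p|,|q|)\le1+\sqrt{\rho^n|p||q|}.
\]
If $\eps_c=-\eps_s$, then $\rho^n|p||q|\approx\delta|p|^2\lesssim S$ by (B)
and (C), so $S\lesssim1+\sqrt S$. If $\eps_c\ne-\eps_s$, then
$|p|\approx\rho^n|q|$ by (B), so $S\lesssim1+\rho^nS$. In either case there is
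an $N$ independent of $\delta$ such that
\[
|u_n(1)|\le S\lesssim1\qquad\text{for }n\ge N .
\]
Let $W_\delta$ be the sum of the terms with $n<N$ in \eqref{V}. Then
$V_\delta-F-W_\delta$ is bounded in $|\x|>1$, uniformly in $\delta$. Also, by
\eqref{balance} and \eqref{E},
\begin{equation}\label{low}
E_\delta\le\sum_{n\ge1}(2n+1)\,|u_n(1)-1|\,\|F_n\|^2\lesssim1+\|W_\delta\| .
\end{equation}
Suppose that \eqref{calr} holds. Then $W_\delta(\x)/\sqrt{E_\delta}\to0$ for
all large $|\x|$. The functions $W_\delta$ lie in a fixed finite-dimensional
space, whose elements are determined by their values at such points. Hence
$\|W_\delta\|=o(\sqrt{E_\delta})$, and \eqref{low} contradicts
$E_\delta\to\infty$. \qed

\appendix
\section{Remarks on the hypotheses}

This appendix justifies the comments made after Theorem~\ref{main}. It is not
used in the proof. We keep the notation of Section 2.

\medskip\noindent\emph{Harmonic extension.}
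Let $\eps_s=-1$ and let $f$ be supported in $B_{r'}$, where $r'<\rc$. Suppose
that some path joins $B_1$ to infinity without meeting the support of $f$.
This holds, for instance, for any finite set of multipoles. If $F$ has a
harmonic extension $H$ to $B_{\rc}$, then analytic continuation along the
path, up to its first exit from $B_{\rc}$, shows that $H=F$ in an open subset
of the annulus $r'<|\x|<\rc$. Thus $H=F$ in the whole annulus, and the two
functions glue to a harmonic function on $\R^3$. For such sources, therefore,
non-extension to $\R^3$ already implies \eqref{weak}.

For general sources it does not. Take $|\y|>\rc$ and
$\chi\in C_c^\infty(B_{\rc})$ equal to $1$ near $\overline{B_1}$, and let
$f=\Delta\big(\chi(\x)/|\x-\y|\big)$. This source has total charge zero and
is supported in $B_{\rc}\setminus\overline{B_1}$. Its Newtonian potential
$\chi(\x)/|\x-\y|$ extends harmonically to $B_{|\y|}$ but not to $\R^3$. Here
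$m_n\to0$, so $E_\delta$ is bounded by \eqref{conv}. In fact \eqref{conv}
gives the exact condition: $\limsup_{\delta\to0}E_\delta=\infty$ if and only
if $(m_n)$ is unbounded.

\medskip\noindent\emph{Ordinary resonances.}
In case (iii) the power need not be bounded. Fix $n\ge1$. Eliminating $q$
from \eqref{bc} gives
$D(\kappa)\,p=(2n+1)\rho^{n+1}\big((n+1)\kappa+n\eps_c\big)$, where
\[
D(t)=\rho^{2n+1}(n+1+nt)\big((n+1)t+n\eps_c\big)-n(n+1)(t-1)(t-\eps_c).
\]
Since $D(1)>0$ and $D(t)\to-\infty$ as $t\to\infty$, there is a zero $t_0>1$.
For $\eps_s=-t_0$ we have $D(\kappa)=O(\delta)$, so $|p|\gtrsim1/\delta$ for
this $n$. Hence $E_\delta\gtrsim1/\delta$ whenever $F_n\ne0$. For these
values of $\eps_s$ it is the second condition in \eqref{calr} that fails.

\end{document}
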